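\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\title{Approximating Sparsest Spanners Below the Cube Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is an absolute constant $\delta>0$ such that, for every $k$, the sparsest $k$-spanner of an unweighted undirected graph on $n$ vertices can be approximated within $\tilde O(n^{1/3-\delta})$. For $k=3,4$, this improves on the $\tilde O(n^{1/3})$-approximations of Berman et al.\ and of Dinitz and Zhang. For $k=5,6$, no algorithm was known to beat the ratio $O(n^{1/3})$ of the greedy spanner of 1993.

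For $k=3,4$ our guarantee also holds in directed graphs, where the flow LP has an integrality gap of $\Omega(n^{1/3-\eps})$. We get past this gap by iterating the back-degree argument that Chlamt\'a\v{c}, Makarychev and Vakilian used for Red-Blue Set Cover. We also give an $\tilde O(n^{(h-1)/(2h-1)})$-approximation for unweighted directed graphs, where $k$ is fixed and $h=\lceil k/2\rceil$.
\end{abstract}

\section{Introduction}
This paper concerns the problem of finding a spanner with as few edges as possible. Spanners were introduced by Peleg and Sch\"affer~\cite{PS89}.

\begin{definition}
A $k$-spanner of an unweighted graph $G$ is a subgraph $H$ such that $d_H(u,v)\le k\cdot d_G(u,v)$ for all vertices $u,v$. In \emph{Basic $k$-Spanner}, the input is an undirected graph on $n$ vertices, and we seek a $k$-spanner with the fewest edges. \emph{Directed $k$-Spanner} is the same problem for directed graphs.
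\end{definition}

\paragraph{Background.}
The greedy algorithm of Alth\"ofer et al.~\cite{ADDJS93} finds a $k$-spanner with $O(n^{1+1/\lceil k/2\rceil})$ edges in any undirected graph. It is therefore an $O(n^{1/\lceil k/2\rceil})$-approximation, although it takes no account of how sparse the optimum is. Better ratios are known only for $k\le4$, and greedy has remained the best algorithm for every $k\ge5$ (see the discussion in~\cite{LSTTZ24}). For each of $k=3,4,5,6$, the best known exponent is $1/3$.

In directed graphs, this exponent is a barrier for the standard relaxation. Dinitz and Krauthgamer~\cite{DK11} proved that the flow LP has an integrality gap of $\Omega(n^{1/3-\eps})$ for every fixed $k\ge3$ and $\eps>0$. They suggested that the true approximation exponent lies in $[1/3,2/3]$ for all $k\geq3$.

\subsection{Related work}
Kortsarz and Peleg~\cite{KP94} gave an $O(\log n)$-approximation for $k=2$. For $k=3$, Elkin and Peleg~\cite{EP05} obtained $\tilde O(n^{2/3})$ in directed graphs, which was improved to $\tilde O(\sqrt n)$ in~\cite{BRR10,DK11}. Berman, Bhattacharyya, Makarychev, Raskhodnikova and Yaroslavtsev~\cite{BBMRY13} then obtained $\tilde O(n^{1/3})$ for $k=3$, and $\tilde O(\sqrt n)$ for all $k$. Dinitz and Zhang~\cite{DZ16} extended the $\tilde O(n^{1/3})$ bound to $k=4$. The last two papers are the closest to ours, and their bounds hold in both directed and undirected graphs.

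As for lower bounds, Basic $k$-Spanner with $k\ge3$ has no $2^{(\log^{1-\eps}n)/k}$-approximation unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$~\cite{DKR16}.

\paragraph{Red-Blue Set Cover.}
Here one must cover all blue elements by sets whose union has few red elements. Chlamt\'a\v{c}, Makarychev and Vakilian~\cite{CMV23} gave an $\tilde O(m^{1/3})$-approximation for instances with $m$ sets. Their algorithm first pays for the most frequent red elements, so that the others have bounded degree. A \emph{back-degree} argument then shows that guessing one red element of the optimum exposes a small neighborhood in which progress can be made. For deeper monotone circuits, they turn the failure of a subroutine into a cut for the Ellipsoid method, in the style of~\cite{CFLP00}. They do not consider spanners.

\subsection{Our Results}
All algorithms below are randomized and run in polynomial time. Our main result goes below the cube root for every stretch.

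\begin{theorem}\label{thm:basic}
There is an absolute constant $\delta>0$ such that Basic $k$-Spanner has an $\tilde O(n^{1/3-\delta})$-approximation algorithm for every $k$.
\end{theorem}

\begin{theorem}\label{thm:directed}
With the same $\delta$, Directed $3$-Spanner and Directed $4$-Spanner have $\tilde O(n^{1/3-\delta})$-approximation algorithms.
\end{theorem}

Thus the greedy bound is not optimal for $k=5,6$, and the flow LP does not capture the approximability of the directed problem for $k=3,4$. The improvement is qualitative: our proof gives $\delta=2^{-318}$, and we have not optimized it. For $k\ge7$ the greedy bound is already below the cube root, and we do not improve it.

The proof has two parts. First, we round the flow LP with choices that are correlated at vertices, building on~\cite{DK11,BBMRY13,DZ16}. We show that this beats $n^{1/3}$ unless the flow of a typical edge is spread over only about $n^{2/3}$ routes.

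In that case we follow~\cite{CMV23}, with edges of the spanner as red elements, edges to be spanned as blue elements, and routes as sets. Frequent edges receive extra LP weight, and we guess one of the remaining edges of the optimum. A single back-degree step from this edge gains too little, so we repeat the step a constant number of times. This is reminiscent of walk-based algorithms for Densest $k$-Subgraph~\cite{BCCFV10} and Unique Games~\cite{ABS15}; techniques for the former were applied to low-degree $2$-spanners in~\cite{CDK12}. We obtain either groups of edges that can be rounded together, or a cut separating the LP solution from the optimum.

Vertex-correlated rounding alone gives the following bound for longer directed paths.

\begin{theorem}\label{thm:long}
Fix $k\ge3$ and let $h=\lceil k/2\rceil$. Directed $k$-Spanner has an $\tilde O(n^{(h-1)/(2h-1)})$-approximation algorithm.
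\end{theorem}

For example, the ratio is $\tilde O(n^{2/5})$ for $k=5,6$, compared with $\tilde O(\sqrt n)$ in~\cite{BBMRY13}.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and two standard tools. Section~\ref{sec:lp} reduces Theorems~\ref{thm:basic} and~\ref{thm:directed} to a round-or-cut procedure, which is given in Section~\ref{sec:alg}. Section~\ref{sec:long} proves Theorem~\ref{thm:long}.

\section{Preliminaries}\label{sec:prelim}
We delete isolated vertices, so that $\opt\ge n/2$. In an undirected graph we replace each edge by two opposite arcs, which loses a factor of at most $2$. Each arc $(s_i,t_i)$ defines a \emph{demand} $i$. An arc set \emph{satisfies} $i$ if it contains an $s_i$--$t_i$ path with at most $k$ arcs. An arc set is a $k$-spanner exactly when it satisfies all demands.

To pad short paths, we add a loop at every vertex, and we always buy the loops. Let $E$ be the set of all arcs, including loops. Fix an optimal solution $H^*$, with the loops added. By trying all powers of two, we may assume that we know $M$ with $|H^*|\le M\le2|H^*|$. Then $n\le M\le2n^2$ and $M=O(\opt)$.

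\paragraph{Notation.}
For a vector $x$ and a set $B$, we write $x(B)=\sum_{e\in B}x_e$. We assume that $n$ exceeds a suitable constant, and set $\xi=\log_2^2n$. ``With high probability'' means with probability $1-n^{-\omega(1)}$. A \emph{rate} is a power of two in $[1/n,1]$. The \emph{local set} of demand $i$ is
\[
V_i=\{v: d_G(s_i,v)+d_G(v,t_i)\le k\}.
\]

\begin{lemma}[\cite{DK11,BBMRY13}]\label{lem:hubs}
For any $q\in[\xi,n]$, we can find $\tilde O(n^2/q)$ arcs that, with high probability, satisfy every demand with $|V_i|\ge q$.
\end{lemma}
\begin{proof}
Sample each vertex with probability $\xi/q$, and buy shortest-path in- and out-trees at every sampled vertex. With high probability, each such $V_i$ contains a sampled vertex.
\end{proof}

We analyze our roundings with the weighted second moment method. A \emph{coin} is an event of positive probability, and distinct coins are independent. For a set $A$ of coins, $\pi(A)$ is the probability that all of them succeed.

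\begin{lemma}\label{lem:moment}
Let $\nu$ be a distribution on objects, where each object $o$ requires a set $C(o)$ of $O(1)$ coins. Suppose that for every $o$ in the support and every $A\subseteq C(o)$,
\[
\nu\{o':C(o')\cap C(o)=A\}=O(\pi(A)).
\]
Then with probability $\Omega(1)$, all coins of some object in the support succeed.
\end{lemma}
\begin{proof}
Let $X$ be the sum of $\nu(o)/\pi(C(o))$ over the objects whose coins all succeed. Then $\E X=1$ and $\E X^2=\sum_{o,o'}\nu(o)\nu(o')/\pi(C(o)\cap C(o'))=O(1)$. By Cauchy--Schwarz, $\Pr[X>0]\ge1/\E X^2$.
\end{proof}

Whenever we apply this lemma, we run $\xi$ independent trials, so that some trial succeeds with high probability.

\section{Preprocessing and LP Relaxation}\label{sec:lp}
Theorem~\ref{thm:basic} follows from~\cite{KP94} for $k\le2$ and from~\cite{ADDJS93} for $k\ge7$. So in this section and the next, $k\in\{3,4,5,6\}$, and $G$ is undirected if $k\geq5$. Define
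\[
\eps_5=\tfrac14,\qquad \eps_l=\eps_{l+1}^2/256\quad(l=4,\dots,0),\qquad \gamma=\eps_0/8,\qquad\delta=\gamma/8,
\]
\[
Q=n^{2/3},\qquad q=n^{2/3+\delta},\qquad\rho=n^{1/3-\delta},\qquad\alpha=n^{1/3-\gamma},\qquad\sigma=2n^{6\delta}.
\]
Our budget is $\tilde O(\rho M)$ arcs. By Lemma~\ref{lem:hubs}, we may restrict attention to demands with $|V_i|<q$. If $k\ge5$, then $V_i$ contains every vertex within distance $2$ of $s_i$ or $t_i$. In that case $s_i$, $t_i$ and all their neighbors have degree less than $q$.

For $k\ge5$, the clustering of Baswana and Sen~\cite{BS07} lets us bound the degrees of $s_i$ and $t_i$ further.

\begin{lemma}\label{lem:cluster}
If $G$ is undirected and $k\ge5$, we can find $\tilde O(\rho n)$ arcs that, with high probability, satisfy every demand with an endpoint of degree at least $d_0:=n^{1/3+2\delta}$.
\end{lemma}
\begin{proof}
Make each vertex a center with probability $\xi/d_0$. With high probability, every vertex of degree at least $d_0$ has an adjacent center. It joins the cluster of one such center, and we buy the connecting edge. Next, select each center with probability $\xi/\rho$ and buy a breadth-first search tree from it. With high probability there are $\tilde O(n/(d_0\rho))=\tilde O(\rho)$ such trees.

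Consider a vertex $v$. If $v$ is adjacent to fewer than $\rho$ clusters, buy one edge from $v$ to each of them. This spans every edge from $v$ to a clustered vertex by a path of length at most $3$. Otherwise, with high probability $v$ is within distance $2$ of a selected center. The tree of that center spans every edge at $v$ by a path of length at most $5$.
\end{proof}

Let $D$ be the number of demands that are still unsatisfied. From now on, ``demand'' refers to one of these.

\begin{definition}
An algorithm \emph{makes progress} if it finds $\tilde O(\rho M)$ arcs that satisfy at least $D/240$ demands.
\end{definition}

Making progress $O(\log n)$ times satisfies all demands.

We represent paths as walks $(v_0,\dots,v_6)$, whose $j$th \emph{step} is the arc $(v_{j-1},v_j)$. Certain steps are required to be loops: none if $k=6$, step $3$ if $k=5$, steps $1,6$ if $k=4$, and steps $1,3,6$ if $k=3$. An arc or a walk is \emph{admissible} if it respects this requirement. Let $\mathcal P_i$ be the set of admissible walks from $s_i$ to $t_i$. All their vertices lie in $V_i$. We use the following flow LP, which has polynomial size:
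\begin{align}
&x(E)\le M,\qquad x\ge0,\qquad z\ge0,\label{lp1}\\
&\textstyle\sum_{P\in\mathcal P_i}z_{i,P}=1&&\forall i,\\
&\textstyle\sum_{P\in\mathcal P_i:\ \text{step $j$ of $P$ is $e$}}\ z_{i,P}\le x_e&&\forall i,j,e.\label{lp3}
\end{align}
For each demand, fix a walk $P_i^*\in\mathcal P_i$ contained in $H^*$. The indicator vectors $(x^*,z^*)$ of $H^*$ and of these walks are feasible.

\begin{lemma}\label{lem:main}
There is a randomized polynomial-time procedure that, given a solution $(x,z)$ of \eqref{lp1}--\eqref{lp3}, with high probability does one of the following:
\begin{itemize}
\item it makes progress, or
\item it returns a set $\cA$ of pairs $(i,P)$ such that $z^*(\cA)<D/(240\sigma)<z(\cA)$.
\end{itemize}
\end{lemma}

To deduce Theorems~\ref{thm:basic} and~\ref{thm:directed}, run the Ellipsoid method~\cite{GLS88} on the LP and call the procedure at every feasible query point. If it returns $\cA$, use the violated constraint $z(\cA)\le\lfloor D/(240\sigma)\rfloor$ as the cut. All constraints have polynomial encoding length and are satisfied by $(x^*,z^*)$. The method therefore cannot end by declaring infeasibility, so one of its polynomially many calls makes progress.

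\section{Approximation Algorithm for Stretch at Most Six}\label{sec:alg}
We now prove Lemma~\ref{lem:main}. Algorithm~\ref{alg} summarizes the procedure. It suffices to bound the expected number of arcs bought. Indeed, progress can be checked, so by Markov's inequality it is enough to repeat the procedure $\xi$ times.

\begin{algorithm}[t]
\caption{Round-or-cut procedure}\label{alg}
\begin{algorithmic}
\State \textbf{Input:} a solution $(x,z)$ of \eqref{lp1}--\eqref{lp3}
\State \textbf{sample} first and last arcs until at least $D/2$ demands are live \Comment{Lemma~\ref{lem:outer}}
\State \textbf{classify} live demands as easy or hard; compute $\omega$ and sample the sets $R_p$
\If{at least $D/4$ demands are easy}
  \State \textbf{return} the arcs bought by Lemma~\ref{lem:easy}
\EndIf
\State \textbf{choose} a level, and greedily assign its items to candidate sets \Comment{Lemma~\ref{lem:prop}}
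\If{the assigned items have total mass at least $D/120$}
  \State \textbf{return} the arcs bought by Lemma~\ref{lem:hard}
\Else
  \State \textbf{return} the cut of Lemma~\ref{lem:cut}
\EndIf
\end{algorithmic}
\end{algorithm}

\subsection{The first and last steps}
Obtain $\bar x$ from $x$ by adding $1$ to every loop. If $k\ge5$, also add $1/d_0$ to each non-loop arc with an endpoint of degree less than $d_0$, and $1/q$ to each non-loop arc with an endpoint of degree less than $q$. Then $\bar x(E)\le M+5n\le6M$.

Choose each arc $e$ as a \emph{first arc} with probability $r_e=\min\{1,\rho\bar x_e\}$, and independently as a \emph{last arc} with the same probability. Buy the chosen arcs, at expected cost $O(\rho M)$. Every arc that is step $1$ or $6$ of a walk in some $\mathcal P_i$ has $r_e\ge\rho/d_0=n^{-3\delta}$.

A walk is \emph{retained} if its step $1$ is a first arc and its step $6$ is a last arc. A demand is \emph{live} if its retained walks have total $z$-value at least $1/\sigma$.

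\begin{lemma}\label{lem:outer}
With probability $1-o(1)$, at least $D/2$ demands are live.
\end{lemma}
\begin{proof}
Fix $i$. Let $X$ be the sum of $z_{i,P}/(r_er_{e'})$ over the retained walks $P$, where $e,e'$ are steps $1$ and $6$ of $P$. Then $\E X=1$.

Two walks are retained independently unless they share step $1$ or step $6$, and the shared arc $e$ has $r_e<1$. The walks that share such a step with a given $P$ have $z$-value at most $x_e\le r_e/\rho$. Their weight in the second moment is at most $n^{3\delta}/r_e$. Hence $\mathrm{Var}\,X\le2n^{3\delta}/\rho=o(1)$.

So $X\ge1/2$ with probability $1-o(1)$, and in that case $i$ is live. Markov's inequality completes the proof.
\end{proof}

Fix such an outcome and a live demand $i$. Let $\mu_i$ be the distribution of the \emph{triple} $(a,c,b)=(v_2,v_3,v_4)$ of a retained walk drawn in proportion to $z_{i,P}$. We denote its marginals by
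\[
y(a),\quad y(c),\quad y(b),\quad f(a,c),\quad f(c,b),\quad g(a,b),
\]
where the letters indicate positions and $i$ is suppressed.

A triple has four \emph{bundles} of arcs:
\begin{itemize}
\item $B_1$ consists of the arcs $(u,a)$ admissible for step $2$ such that $(s_i,u)$ is a first arc admissible for step $1$;
\item $B_2=\{(a,c)\}$ and $B_3=\{(c,b)\}$;
\item $B_4$ consists of the arcs $(b,v)$ admissible for step $5$ such that $(v,t_i)$ is a last arc admissible for step $6$.
\end{itemize}
Buying one arc from each bundle satisfies $i$. By~\eqref{lp3}, the $\sigma\bar x$-weights of $B_1,B_2,B_3,B_4$ are at least $y(a),f(a,c),f(c,b),y(b)$, respectively. Moreover, every bundle $B$ satisfies
\begin{equation}\label{eq:size}
|B|\le\max\{1,\ q\,\bar x(B)\}.
\end{equation}
Indeed, for $k\le4$ all bundles are singletons, and for $k\ge5$ each arc of $B_1$ or $B_4$ has an endpoint of degree less than $q$.

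\subsection{Easy and hard demands}
Call a triple \emph{typical} if $y(a),y(c),y(b)\ge1/(100q)$. Since $|V_i|<q$, the other triples have $\mu_i$-mass at most $3/100$. For $\phi\in(0,1]$, consider the conditions
\begin{equation}\label{eq:type}
\phi/\alpha^2\le y(c)\le\phi,\qquad f(a,c)\le\phi\,y(a),\qquad f(c,b)\le\phi\,y(b).
\end{equation}
A typical triple has \emph{type I} if \eqref{eq:type} holds with $\phi=1$, \emph{type II} if it holds with $\phi=n^{-3\gamma}$, and \emph{type III} if $g(a,b)\le n^{-3\gamma}/Q$.

A live demand is \emph{easy} if one of the three types has $\mu_i$-mass at least $1/5$. Otherwise it is \emph{hard}. An \emph{item} is a hard demand $i$ together with a typical triple in the support of $\mu_i$ that has none of the three types. The \emph{mass} of the item is the $\mu_i$-mass of its triple. The items of a hard demand have total mass at least $1/3$.

\begin{lemma}\label{lem:items}
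A hard demand has at most $2Qn^{6\gamma}$ items. Each of them satisfies $y(c)<n^{2\gamma}/Q$ and $\min\{y(a),y(b)\}<n^{5\gamma}/Q$.
\end{lemma}
\begin{proof}
An item is not of type I, so $y(c)<\alpha^{-2}=n^{2\gamma}/Q$. As it is typical, the first condition in~\eqref{eq:type} holds for $\phi=n^{-3\gamma}$. It is not of type II, so
\[
f(a,c)>n^{-3\gamma}y(a)\qquad\text{or}\qquad f(c,b)>n^{-3\gamma}y(b).
\]
Both left-hand sides are at most $y(c)$, which gives the bound on $\min\{y(a),y(b)\}$. These inequalities also leave at most $2n^{3\gamma}$ choices of $c$ for each pair $(a,b)$. Finally, at most $Qn^{3\gamma}$ pairs have $g(a,b)>n^{-3\gamma}/Q$.
\end{proof}

We next give extra weight to arcs that occur in many items. This is a fractional form of the removal of frequent red elements in~\cite{CMV23}. Set
\begin{equation}\label{eq:omega}
\omega_e=\sigma\bar x_e+\frac{M}{DQn^{6\gamma}}\sum_{B\ni e}\frac1{|B|},
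\end{equation}
where $B$ ranges, with multiplicity, over the four bundles of every item. By Lemma~\ref{lem:items}, $\omega(E)\le6\sigma M+8M$. Since $\gamma=8\delta$, we have $\alpha\,\omega(E)=O(\rho M)$.

For each rate $p$, let $R_p$ contain each arc $e$ independently with probability $\min\{1,\alpha\xi\omega_e/p\}$. We do not buy these sets yet. We have $p\,\E|R_p|=\tilde O(\rho M)$. There are polynomially many bundles, so with high probability
\begin{equation}\label{eq:hit}
\text{every bundle $B$ with $\omega(B)\ge p/\alpha$ intersects $R_p$.}
\end{equation}

\begin{lemma}\label{lem:easy}
At expected cost $\tilde O(\rho M)$, we can satisfy all easy demands with high probability.
\end{lemma}
\begin{proof}
A trial tosses the following coins, which are common to all demands.
\begin{enumerate}
\item For each rate $p$, each vertex has a \emph{left} and a \emph{right} coin of probability $p$. If either succeeds, buy the arcs of $R_p$ at that vertex.
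\item For each $\phi\in\{1,n^{-3\gamma}\}$, each vertex has a \emph{center} coin of probability $\phi$.
\item For each $p$ and $\phi$, each arc $(a,c)$ has a coin of probability $\min\{1,\alpha\omega_{(a,c)}/(p\phi)\}$. Buy the arc if this coin, the left $p$-coin of $a$, and the center $\phi$-coin of $c$ all succeed. Treat arcs $(c,b)$ symmetrically, with separate arc coins and the right coin of $b$.
\item For rates $p,p'$, each pair $(a,b)$ has a coin of probability $\min\{1,\alpha/(npp')\}$. If this coin, the left $p$-coin of $a$, and the right $p'$-coin of $b$ all succeed, buy a walk from $a$ to $b$ that is admissible for steps $3$ and $4$, if one exists.
\end{enumerate}
For each choice of parameters, rules 1, 3 and 4 have expected cost $O(p\,\E|R_p|)$, $O(\alpha\,\omega(E))$ and $O(\alpha n)$, respectively. The total is $\tilde O(\rho M)$.

Fix an easy demand. For a typical triple, let $p(a)$ be the largest rate not exceeding $\min\{1,\alpha y(a)\}$, and define $p(b)$ likewise. By~\eqref{eq:hit}, if the left $p(a)$-coin of $a$ succeeds, we buy an arc of $B_1$. The same holds for $b$ and $B_4$. Also $p(a)\ge y(a)/2$ and $p(b)\ge y(b)/2$. Thus, for the distributions $\nu$ below, the hypothesis of Lemma~\ref{lem:moment} holds when $A$ is empty or consists of just one of these two coins.

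\emph{Types I and II.} Let $\phi$ belong to a type of mass at least $1/5$, and put
\[
\tilde\mu(a,c,b)=f(a,c)f(c,b)/y(c).
\]
Given $c$, membership in the type is a condition on $a$ together with a condition on $b$. If both hold with conditional $\mu_i$-probability $m(c)$, then both hold with conditional $\tilde\mu$-probability at least $m(c)^2$. By convexity, the type has $\tilde\mu$-mass at least $1/25$. Let $\nu\le25\tilde\mu$ be $\tilde\mu$ conditioned on the type. A triple requires its three vertex coins and its two arc coins.

Consider first the triples that share $a$ and $b$ with a given triple, but not $c$. By~\eqref{eq:type}, their $\nu$-mass is at most
\[
25\sum_cf(a,c)\cdot\frac{\phi\,y(b)}{\phi/\alpha^2}\le25\alpha^2y(a)y(b).
\]
It is also at most $25\min\{y(a),y(b)\}$. Hence it is $O(p(a)p(b))$.

Now consider triples that share $c$. This contributes a factor $y(c)$ to the $\tilde\mu$-mass and a factor $\phi$ to $\pi(A)$. Sharing $a$ as well multiplies the $\tilde\mu$-mass by $f(a,c)/y(c)$. It multiplies $\pi(A)$ by
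\[
\min\{p(a),\ \alpha\omega_{(a,c)}/\phi\}\ge\tfrac12\min\{1,\ \alpha f(a,c)/\phi\},
\]
where we used $f(a,c)\le\phi\,y(a)$. So the ratio of mass to $\pi(A)$ grows by a factor of at most $2\max\{1,\phi/(\alpha y(c))\}$. The same is true for $b$. In all cases the ratio is at most
\[
100\cdot\frac{y(c)}\phi\cdot\max\Bigl\{1,\frac{\phi}{\alpha y(c)}\Bigr\}^2
=100\max\Bigl\{\frac{y(c)}\phi,\ \frac\phi{\alpha^2y(c)}\Bigr\}\le100.
\]

\emph{Type III.} Let $\nu$ be the distribution of $(a,b)$ under $\mu_i$ conditioned on the type. A pair requires its two vertex coins and its pair coin. Each pair has $\nu$-mass at most $5n^{-3\gamma}/Q$. Its three coins succeed with probability
\[
\min\{p(a)p(b),\ \alpha/n\}\ge\min\{\alpha^2/(200q)^2,\ \alpha/n\}\ge n^{-3\gamma}/Q.
\]

In each case Lemma~\ref{lem:moment} applies, and the success of an object satisfies the demand.
\end{proof}

If at least $D/4$ demands are easy, we have made progress. For the rest of the section, assume that at least $D/4$ demands are hard.

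\subsection{Iterating the back-degree argument}
The next lemma concerns an arbitrary collection of items $I$, each with an arc set $A(I)$. Let $N(e,e')$ be the number of items with $e,e'\in A(I)$, and suppose that $\sum_{e'}N(e,e')\le\Delta$ for every $e$.

Fix a constant $r$. Given an arc $e_0$ and powers of two $\theta_1,\dots,\theta_r\in[1,4n^2]$, define
\[
S_0=\{e_0\},\qquad S_j=\Bigl\{e':\sum_{e\in S_{j-1}}N(e,e')\ge\theta_j\Bigr\}\quad(1\le j\le r).
\]
The \emph{candidates} are the empty set and all sets $S_j$ obtained in this way. They can be listed in polynomial time.

\begin{lemma}\label{lem:prop}
Suppose that at least $D'>0$ and at most $n^2$ of the items are given sets $F(I)\subseteq A(I)\cap H^*$ with $|F(I)|\le4$. Let $d=D'/(2M)$ and $\kappa\ge\max\{1,2\Delta\xi/d\}$. Then some candidate $S$ contains $F(I)$ for at least
\[
\max\Bigl\{1,\ \frac{d\,|S|}{4\xi\kappa^rM^{1/r}}\Bigr\}
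\]
of these items.
\end{lemma}
\begin{proof}
If some $F(I)$ is empty, take $S=\emptyset$. Otherwise, as long as some arc lies in at least one but fewer than $d$ of the sets $F(I)$, delete the corresponding items. At most $Md=D'/2$ items are deleted. The union $K$ of the surviving sets is therefore nonempty, and each of its arcs lies in at least $d$ of them. Below we consider surviving items only.

Choose $e_0\in K$ and put $T_0=S_0$. We will choose the thresholds, together with nonempty sets $T_j\subseteq S_j\cap K$, so that $|S_j|\le\kappa^j|T_j|$.

Given $T_{j-1}$, an \emph{incidence} is a pair $(e,I)$ with $e\in T_{j-1}\cap F(I)$. There are at least $d|T_{j-1}|$ incidences. The \emph{load} of an arc $e'$ is the number of incidences $(e,I)$ with $e'\in F(I)$. It is at most $4n^2$, and at most $\sum_{e\in S_{j-1}}N(e,e')$.

For each item $I$, let $e_I$ be an arc of minimum load in $F(I)$. If $I$ occurs in an incidence, this load is positive. By the pigeonhole principle, there is a power of two $\theta_j$ such that the set $\mathcal J$ of incidences $(e,I)$ for which $e_I$ has load in $[\theta_j,2\theta_j)$ satisfies
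\[
|\mathcal J|\ge d|T_{j-1}|/\xi.
\]
For every $(e,I)\in\mathcal J$ we have $F(I)\subseteq S_j$. Let $T_j=\{e_I:(e,I)\in\mathcal J\}$.

Each incidence $(e,I)\in\mathcal J$ counts toward the load of $e_I$, so $|T_j|\ge|\mathcal J|/(2\theta_j)$. On the other hand, $|S_j|\le\Delta|S_{j-1}|/\theta_j$. Therefore
\[
\frac{|S_j|}{|T_j|}\le\frac{2\Delta\xi}{d}\cdot\frac{|S_{j-1}|}{|T_{j-1}|}\le\kappa^j,
\]
which completes the construction.

Since $|T_0|=1$ and $|T_r|\le M$, some $j$ has $|T_j|\le M^{1/r}|T_{j-1}|$. The number of items with $F(I)\subseteq S_j$ is positive, and is at least
\[
\frac{|\mathcal J|}4\ge\frac{d|T_{j-1}|}{4\xi}\ge\frac{d|S_j|}{4\xi\kappa^rM^{1/r}}.\qedhere
\]
\end{proof}

To apply the lemma, we need a gap in the weights of the bundles. Each item has four bundles, so one of the five intervals
\[
(n^{\eps_l}/Q,\ n^{\eps_{l+1}}/Q],\qquad l=0,\dots,4,
\]
contains none of their $\omega$-weights. Call such an $l$ a \emph{level} of the item. All items together have mass at least $D/12$, so the items of some level $l$ have mass at least $D/60$. Keep only these items, and write
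\[
\eps=\eps_l,\qquad\beta=\eps_{l+1},\qquad r=8/\beta.
\]
Note that $r$ is an integer and $\eps=\beta^2/256\ge8\gamma$.

A bundle $B$ of a remaining item is \emph{tight} if $\omega(B)\le n^\eps/Q$. Every other bundle has $\omega(B)>n^\beta/Q$. Let $A(I)$ be the union of the tight bundles of $I$.

By~\eqref{eq:size}, a tight bundle has at most $n^{\eps+\delta}$ arcs. An arc $e$ of a tight bundle has $\omega_e\le n^\eps/Q$. By~\eqref{eq:omega}, the number of tight bundles containing $e$ is thus at most
\[
\frac{n^\eps}Q\cdot\frac{DQn^{6\gamma}}M\cdot n^{\eps+\delta}\le\frac DM\,n^{3\eps}.
\]
Since $|A(I)|\le4n^{2\eps}$, we may take $\Delta=4(D/M)n^{5\eps}$.

We now assign items to candidates greedily. Initially all items are unassigned. A candidate \emph{serves} a demand if it intersects every tight bundle of some unassigned item of that demand. Put
\[
\lambda=\frac{2Dn^{6\gamma}}{Mn^{\beta/2}}.
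\]
While some candidate $S$ serves at least $\max\{1,\lambda|S|\}$ demands, create a new \emph{group} with arc set $S$. For each demand served, assign exactly one of the witnessing items to this group. The same candidate may give rise to several groups.

Every iteration assigns an item, so the process takes polynomial time. By Lemma~\ref{lem:items},
\begin{equation}\label{eq:groups}
\sum_{\text{groups }S}|S|\le\frac{2DQn^{6\gamma}}\lambda=n^{\beta/2}QM.
\end{equation}
When the process stops, either the assigned or the unassigned items have mass at least $D/120$. We treat the two cases in turn, starting with the latter.

\begin{lemma}\label{lem:cut}
Suppose that the unassigned items have mass at least $D/120$. Let $\cA$ consist of the pairs $(i,P)$ such that $P$ is retained and its triple forms an unassigned item with $i$. Then $z^*(\cA)<D/(240\sigma)<z(\cA)$.
\end{lemma}
\begin{proof}
Hard demands are live, so $z(\cA)\ge D/(120\sigma)$.

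Suppose that $z^*(\cA)\ge D':=D/(240\sigma)$. For each $i$ with $(i,P_i^*)\in\cA$, let $I$ be the corresponding item. Since $P_i^*$ is retained, its steps $2,3,4,5$ lie in the four bundles of $I$, respectively. Let $F(I)$ consist of the steps that correspond to tight bundles. Any candidate containing $F(I)$ serves $i$.

Apply Lemma~\ref{lem:prop} with $d=D/(480\sigma M)$. We have $2\Delta\xi/d=3840\sigma\xi n^{5\eps}\le n^{6\eps}$, so we may take $\kappa=n^{6\eps}$. Using $M\le2n^2$ and $6\gamma+6\delta<\eps$, we get
\[
\lambda\cdot\frac{4\xi\kappa^rM^{1/r}}{d}
=3840\,\sigma\xi\,n^{6\gamma+6\eps r-\beta/2}M^{1/r}
\le n^{7\eps r+2/r-\beta/2}\le1.
\]
The last step holds because $7\eps r=7\beta/32$ and $2/r=\beta/4$. Hence some candidate $S$ serves at least $\max\{1,\lambda|S|\}$ demands. This contradicts the termination of the greedy process.
\end{proof}

\subsection{Rounding with groups}
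\begin{lemma}\label{lem:hard}
Suppose that the assigned items have mass at least $D/120$. Then, at expected cost $\tilde O(\rho M)$, we can satisfy at least $D/240$ demands with high probability.
\end{lemma}
\begin{proof}
At least $D/240$ demands have assigned items of total mass at least $1/240$. We will satisfy all of these demands.

Buy $R_1$. Let $p$ be the largest rate not exceeding $\alpha n^\beta/Q=n^{\beta-\gamma-1/3}$. By~\eqref{eq:hit}, every non-tight bundle of a remaining item intersects $R_p$.

In a trial, each group has a coin of probability $n^{-3\beta/2}$. Each vertex has four coins of probability $p$, one for each of the roles ``left $a$'', ``left $c$'', ``right $c$'' and ``right $b$''. A vertex is \emph{open} if one of its coins succeeds. We buy every arc that has an open endpoint and belongs to $R_p$ or to a group whose coin succeeds. By~\eqref{eq:groups}, the expected cost is at most
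\[
8p\,\E|R_p|+8p\,n^{-3\beta/2}\cdot n^{\beta/2}QM\le\tilde O(\rho M)+8\alpha M.
\]

The \emph{left anchor} of an item is $a$ if $y(a)\le1/\alpha$, and is $c$ otherwise. The \emph{right anchor} is defined in the same way from $b$. An assigned item requires the coin of its group and the coins of its two anchors, in the corresponding roles.

Suppose that these three coins succeed. If the left anchor is $a$, all arcs of $B_1$ and $B_2$ have an open endpoint. Each of these bundles intersects the group if it is tight, and intersects $R_p$ otherwise. If the left anchor is $c$, the same argument applies to $B_2$, while $B_1$ intersects $R_1$ because $\omega(B_1)\ge y(a)>1/\alpha$. The right side is symmetric. So we buy an arc from each bundle, and the demand is satisfied.

It remains to check the hypothesis of Lemma~\ref{lem:moment}. Fix one of our demands $i$, and let $\nu\le240\mu_i$ be $\mu_i$ conditioned on its assigned items. We use Lemma~\ref{lem:items} and $\beta\ge8\gamma$ in each case.
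\begin{itemize}
\item The items that share one given anchor coin have $\nu$-mass at most $240/\alpha=O(p)$.
\item The items that share both anchor coins have $\nu$-mass at most $240n^{5\gamma}/Q$. This is $O(p^2)$, since $p^2\ge n^{2\beta-2\gamma}/(4Q)$.
\item Distinct items of $i$ belong to distinct groups, so an item shares its group coin only with itself. Its $\nu$-mass is at most $240y(c)\le240n^{2\gamma}/Q$. This is $O(p^2n^{-3\beta/2})$, since $p^2n^{-3\beta/2}\ge n^{\beta/2-2\gamma}/(4Q)$.\qedhere
\end{itemize}
\end{proof}

Lemmas~\ref{lem:easy}, \ref{lem:cut} and~\ref{lem:hard} cover all cases. This proves Lemma~\ref{lem:main}, and with it Theorems~\ref{thm:basic} and~\ref{thm:directed}.

\section{Approximating Directed $k$-Spanner for Larger $k$}\label{sec:long}
We finish with the proof of Theorem~\ref{thm:long}. In this section we reset
\[
q=n^{h/(2h-1)},\qquad\alpha=n/q=q^{1-1/h}.
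\]
By Lemma~\ref{lem:hubs}, $\tilde O(\alpha n)$ arcs satisfy all demands with $|V_i|\ge q$. For the others, solve \eqref{lp1}--\eqref{lp3} over walks with $2h$ steps, where the last step must be a loop if $k$ is odd.

The rounding opens vertices at every other position. For each odd position $j$ and each rate $p$, every vertex has a coin of probability $p$. For each such $j$ and $p$, every arc $e$ has two coins of probability $\min\{1,\alpha x_e/p\}$, one for step $j$ and one for step $j+1$. We buy $e$ if one of its coins succeeds together with the $(j,p)$-coin of the endpoint that it would have at position $j$. The expected cost is $\tilde O(\alpha M)$.

\begin{lemma}
This rounding satisfies each remaining demand with probability $\Omega(1)$.
\end{lemma}
\begin{proof}
Fix a demand. While some vertex at some internal position carries positive flow less than $1/(4hq)$, discard the walks through it at that position. At least half of the flow survives. Rescale it to a unit flow, with value $y_j(v)$ at vertex $v$ in position $j$ and value $f_j(e)\le2x_e$ on arc $e$ in step $j$. Every positive $y_j(v)$ is at least $1/(4hq)$.

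Let $\nu$ be the Markov chain with transition probabilities $f_j(u,v)/y_{j-1}(u)$. It has the same vertex and arc marginals as the flow, and it is supported on admissible walks. At an odd position $j$, a walk through $v$ uses the largest rate $p\le\min\{1,\alpha y_j(v)\}$. It requires the coin of $v$ and the coins of its two arcs at $v$.

The coins shared by two walks split into \emph{blocks}, at most one for each odd position. A block consists of a vertex coin and possibly the coins of one or both of the adjacent steps. Let $m$ be the $\nu$-probability that a walk agrees with the block. Thus $m$ is $y=y_j(v)$ times a factor $f/y$ for each arc in the block, where $f$ is the flow on that arc.

We claim that the coins of a block succeed with probability $\Omega(\min\{1,\alpha m\})$. If $\alpha y\le1$, the vertex coin has probability at least $\alpha y/2$, and each arc coin has probability at least $f/(2y)$. If $\alpha y>1$, the vertex coin is certain, and each arc coin has probability at least $\frac12\min\{1,\alpha f\}$. The claim then follows because $m$ is at most each flow $f$ in the block, and because $\alpha m\le\alpha^2ff'$ for a block with two arcs of flows $f,f'$.

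We may therefore ignore blocks with $\alpha m\ge1$, at the loss of a constant factor. If no block remains, the hypothesis of Lemma~\ref{lem:moment} is immediate. Otherwise, let $m_1,\dots,m_t$ be the values of the remaining blocks, in order of position, where $t\le h$.

Conditioning on the vertex at position $j-1$ increases the probability of a block at position $j$ by a factor of at most $4hq$. By the Markov property, a walk agrees with all $t$ blocks with probability $O(q^{t-1}m_1\cdots m_t)$. Their coins succeed with probability $\Omega(\alpha^tm_1\cdots m_t)$. As $q\ge\alpha$, the ratio is
\[
O(q^{t-1}/\alpha^t)=O(q^{h-1}/\alpha^h)=O(1),
\]
and Lemma~\ref{lem:moment} applies.
\end{proof}

After $\xi$ trials, all demands are satisfied with high probability. The expected number of arcs is $\tilde O(\alpha M)$, and $\alpha=n^{(h-1)/(2h-1)}$. This proves Theorem~\ref{thm:long}.

\begin{thebibliography}{99}
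\bibitem{ADDJS93} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete \& Computational Geometry}, 9, 1993.
\bibitem{ABS15} S.~Arora, B.~Barak, and D.~Steurer. Subexponential algorithms for Unique Games and related problems. \emph{Journal of the ACM}, 62(5), 2015.
\bibitem{BS07} S.~Baswana and S.~Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Structures \& Algorithms}, 30(4), 2007.
\bibitem{BBMRY13} P.~Berman, A.~Bhattacharyya, K.~Makarychev, S.~Raskhodnikova, and G.~Yaroslavtsev. Approximation algorithms for spanner problems and Directed Steiner Forest. \emph{Information and Computation}, 222, 2013.
\bibitem{BRR10} P.~Berman, S.~Raskhodnikova, and G.~Ruan. Finding sparser directed spanners. In \emph{FSTTCS}, 2010.
\bibitem{BCCFV10} A.~Bhaskara, M.~Charikar, E.~Chlamt\'a\v{c}, U.~Feige, and A.~Vijayaraghavan. Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. In \emph{STOC}, 2010.
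\bibitem{CFLP00} R.~Carr, L.~Fleischer, V.~Leung, and C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.
\bibitem{CDK12} E.~Chlamt\'a\v{c}, M.~Dinitz, and R.~Krauthgamer. Everywhere-sparse spanners via dense subgraphs. In \emph{FOCS}, 2012.
\bibitem{CMV23} E.~Chlamt\'a\v{c}, Y.~Makarychev, and A.~Vakilian. Approximating Red-Blue Set Cover and Minimum Monotone Satisfying Assignment. In \emph{APPROX}, 2023. arXiv:2302.00213.
\bibitem{DKR16} M.~Dinitz, G.~Kortsarz, and R.~Raz. Label cover instances with large girth and the hardness of approximating basic $k$-spanner. \emph{ACM Transactions on Algorithms}, 12(2), 2016.
\bibitem{DK11} M.~Dinitz and R.~Krauthgamer. Directed spanners via flow-based linear programs. In \emph{STOC}, 2011. arXiv:1011.3701.
\bibitem{DZ16} M.~Dinitz and Z.~Zhang. Approximating low-stretch spanners. In \emph{SODA}, 2016.
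\bibitem{EP05} M.~Elkin and D.~Peleg. Approximating $k$-spanner problems for $k>2$. \emph{Theoretical Computer Science}, 337, 2005.
\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{KP94} G.~Kortsarz and D.~Peleg. Generating sparse $2$-spanners. \emph{Journal of Algorithms}, 17(2), 1994.
\bibitem{LSTTZ24} H.~Le, S.~Solomon, C.~Than, C.~D. T\'oth, and T.~Zhang. Towards instance-optimal Euclidean spanners. arXiv:2409.08227, 2024.
\bibitem{PS89} D.~Peleg and A.~A. Sch\"affer. Graph spanners. \emph{Journal of Graph Theory}, 13(1), 1989.
\end{thebibliography}
\end{document}
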